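\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{assum}{Assumption}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\dLP}{d_{\mathrm{LP}}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
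\newcommand{\Err}{\mathrm{Err}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\poly}{\mathfrak{p}^\pi}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hb}{\widehat{b}}
\newcommand{\hs}{\widehat{\sigma}}

\title{A barrier control approach to the weak approximation of\\ stochastic functional differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamaguchi and Taguchi estimated the L\'evy--Prokhorov distance on the path space between a weak solution of a stochastic functional differential equation and its Euler--Maruyama scheme, under local boundedness, H\"older and ellipticity conditions. We give a short proof of their theorem. We replace the linear feedback in their generalized coupling by the gradient of a logarithmic barrier. One application of It\^o's formula then confines the controlled scheme to a tube around the solution and also bounds the cost of the control. The resulting estimate is slightly stronger: a logarithmic factor and the explicit dependence on the dimension disappear.
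\end{abstract}

\noindent\textbf{Keywords:} Stochastic functional differential equation; Euler--Maruyama scheme; generalized coupling; barrier function.

\noindent\textbf{2020 Mathematics Subject Classification:} 34K50; 65C30; 60F17.

\tableofcontents

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion. Our object is the $n$-dimensional stochastic functional differential equation (SFDE)
\begin{equation}\label{eq_SFDE}
 \diff X(t)=b(t,X)\,\diff t+\sigma(t,X)\,\diff W(t),\qquad t\ge0,
\end{equation}
whose coefficients at time $t$ are functionals of the past of $X$. For a partition $\pi$ of $[0,T]$, let $\poly[X^\pi]$ be the polygonal line through the points of the Euler--Maruyama scheme. We seek a bound, in terms of the mesh $|\pi|$, for the L\'evy--Prokhorov distance
\begin{equation}\label{eq_Err}
 \Err(\pi):=\dLP\big(\Law(X_T),\Law(\poly[X^\pi])\big),
\end{equation}
where $X_T$ is the whole path of $X$ stopped at time $T$.

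Classical weak error estimates such as \cite{BaTa96} concern the law at one time and use the Kolmogorov equation. On the path space, Alfonsi, Jourdain and Kohatsu-Higa \cite{AlJoKH14} obtained Wasserstein bounds for smooth scalar diffusions, and Gy\"ongy and Krylov \cite{GyKr96} proved convergence for Markovian equations on a domain under local assumptions. Hamaguchi and Taguchi \cite[Theorem 3.1]{HaTa24} bounded \eqref{eq_Err} for path-dependent coefficients that are only locally bounded, locally H\"older continuous and locally elliptic. Their theorem also gives uniqueness in law and explicit polynomial rates. The purpose of this note is to prove all of it by a shorter argument.

The proof in \cite{HaTa24} follows the generalized coupling method of Kulik and Scheutzow \cite{KuSc20}, which comes from ergodic theory \cite{BuKuSc20,Ha02}. One adds to the scheme a drift that pulls it towards $X$, and then removes that drift by Girsanov's theorem. In \cite{HaTa24} the drift is linear in the difference of the two processes, as it is in the recent work of Butkovsky, Ling and Lucertini \cite{BuLiLu26} on fractional noise. To show that this drift keeps the difference below a threshold $\Delta$, \cite{HaTa24} uses a comparison with an Ornstein--Uhlenbeck process and an exponential moment of its supremum.

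We keep this strategy and change the drift. With $Z$ denoting the difference divided by $\Delta$, our drift is proportional to $Z/(1-|Z|^2)$. Its strength can be chosen so that, for a constant $\kappa>0$,
\begin{equation*}
 \diff\log\frac1{1-|Z|^2}\le\kappa\bigg(1-\Big|\frac{Z}{1-|Z|^2}\Big|^2\bigg)\diff t+\diff(\text{martingale}).
\end{equation*}
After taking expectations, this one inequality says that $Z$ stays in the unit ball and that $Z/(1-|Z|^2)$ has time-averaged mean square at most $1$. These are the two facts that the coupling needs.

Feedback that blows up at the boundary of a prescribed tube is well known in control theory as funnel control \cite{IlRySa02}, and $-\log(1-|z|^2)$ is the standard barrier Lyapunov function there \cite{TeGeTa09}. Our contribution is to use this pair in a generalized coupling, where the dissipation term of the barrier is exactly what bounds the relative entropy. We know of no earlier use of it for this purpose.

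Section~\ref{sec_pre} fixes the setting, Section~\ref{sec_main} states the theorem, and Section~\ref{sec_rem} compares it with \cite{HaTa24}. Section~\ref{sec_proof} contains the proof. A standard bound on the modulus of continuity of a stochastic integral is proved in Appendix~\ref{app}. No result of \cite{HaTa24} or \cite{KuSc20} is assumed.

\section{Preliminaries}\label{sec_pre}

\subsection{Notation}

Vectors carry the Euclidean norm and matrices the Frobenius norm, both written $|\cdot|$. We put $\dist(\xi,\emptyset)=\inf\emptyset=\infty$. For $x\in\cC:=C([0,\infty);\bR^n)$, let $x_t:=x(t\wedge\cdot)$ and
\begin{equation*}
 \varpi(t,x;h):=\max\big\{|x(s)-x(r)|:\ 0\le r\le s\le t,\ s-r\le h\big\}.
\end{equation*}
This is a continuous, non-decreasing function of $t$ that vanishes at $t=0$. The space $\cC_T:=\{x_T:x\in\cC\}$ carries the supremum norm $\|\cdot\|_\infty$.

\subsection{The L\'evy--Prokhorov metric}

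For Borel probability measures $\mu,\nu$ on $\cC_T$, $\dLP(\mu,\nu)$ is the infimum of the $\ep>0$ such that $\mu(A)\le\nu(A^\ep)+\ep$ and $\nu(A)\le\mu(A^\ep)+\ep$ for all Borel sets $A$, where $A^\ep$ is the open $\ep$-neighbourhood of $A$. It metrizes weak convergence \cite[Theorem 11.3.3]{Du02}. We write $\dTV(\bP,\bQ):=\sup_A|\bP(A)-\bQ(A)|$.

\begin{lemm}\label{lemm_LP}
Let $\bP,\bQ$ be probability measures on one measurable space, and let $\xi,\xi'$ be $\cC_T$-valued random variables on it. For every $r>0$,
\begin{equation*}
 \dLP\big(\Law_\bP(\xi),\Law_\bQ(\xi')\big)\le r+\bP\big(\|\xi-\xi'\|_\infty\ge r\big)+\dTV(\bP,\bQ).
\end{equation*}
\end{lemm}

\begin{proof}
Call the right-hand side $\ep$. Then $\bP(\xi\in A)\le\bP(\xi'\in A^r)+\bP(\|\xi-\xi'\|_\infty\ge r)\le\bQ(\xi'\in A^\ep)+\ep$. Likewise, $\bQ(\xi'\in A)\le\bP(\xi'\in A)+\dTV(\bP,\bQ)\le\bP(\xi\in A^\ep)+\ep$.
\end{proof}

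\subsection{Weak solutions and change of measure}

The \emph{data} of \eqref{eq_SFDE} are a non-empty open set $D\subset\bR^n$, a probability measure $\mu_0$ on $\bR^n$ with $\mu_0(D)=1$, and progressively measurable maps $b:\Lambda_D\to\bR^n$ and $\sigma:\Lambda_D\to\bR^{n\times d}$. Here, for $U\subset\bR^n$,
\begin{equation*}
 \Lambda_U:=\big\{(t,x)\in[0,\infty)\times\cC:\ x(0)\in\supp\mu_0,\ x([0,t])\subset U\big\}.
\end{equation*}
We extend $b$ and $\sigma$ by zero outside $\Lambda_D$. Their values at $(t,x)$ depend only on $(t,x_t)$.

A \emph{weak solution} consists of a filtered probability space $(\Omega,\cF,\bF,\bP)$ satisfying the usual conditions, an $\bF$-Brownian motion $W$, and a continuous adapted process $X$ with $X(0)\sim\mu_0$, such that almost surely $X$ stays in $D$, the function $|b(\cdot,X)|+|\sigma(\cdot,X)|^2$ is locally integrable, and \eqref{eq_SFDE} holds in integral form. \emph{Uniqueness in law} means that the law of $X$ on $\cC$ is the same for all weak solutions. Expectation under $\bP$ is written $\bE$.

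Let $u$ be a bounded, progressively measurable, $\bR^d$-valued process, and put
\begin{equation}\label{eq_Q}
 \diff\bQ:=\exp\Big(-\int_0^T\langle u,\diff W\rangle-\frac12\int_0^T|u|^2\,\diff t\Big)\diff\bP,\qquad \hW:=W+\int_0^\cdot u\,\diff t.
\end{equation}
By Girsanov's theorem \cite[Section 3.5]{KaSh91}, $\bQ$ is a probability measure that agrees with $\bP$ on $\cF_0$, and $\hW$ is an $\bF$-Brownian motion on $[0,T]$ under $\bQ$. Pinsker's inequality \cite[Lemma 2.5]{Ts09} gives
\begin{equation}\label{eq_Pinsker}
 \dTV(\bP,\bQ)^2\le\frac12\,\bE\log\frac{\diff\bP}{\diff\bQ}=\frac14\,\bE\int_0^T|u|^2\,\diff t.
\end{equation}

\subsection{Euler--Maruyama scheme}

Let $\Pi_T$ be the set of partitions $\pi=(0=t_0<\dots<t_m=T)$, and let $|\pi|:=\max_k(t_{k+1}-t_k)$. Given points $x(t_0),\dots,x(t_m)$, the path $\poly[x]\in\cC_T$ passes through them and is affine on each $[t_k,t_{k+1}]$. The Euler--Maruyama scheme is
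\begin{equation}\label{eq_EM}
 X^\pi(t_{k+1})=X^\pi(t_k)+b\big(t_k,\poly[X^\pi]\big)(t_{k+1}-t_k)+\sigma\big(t_k,\poly[X^\pi]\big)N_k,
\end{equation}
where $X^\pi(0)\sim\mu_0$ and $N_k\sim N(0,(t_{k+1}-t_k)I_d)$, $0\le k<m$, are independent. The right-hand side involves the scheme only through $X^\pi(t_0),\dots,X^\pi(t_k)$. Hence $X^\pi$ is a measurable function of $(X^\pi(0),N_0,\dots,N_{m-1})$, and its law is determined by the data and $\pi$.

\section{Main result: Weak error estimate for SFDEs}\label{sec_main}

The hypothesis is that of \cite{HaTa24}, with the dependence on $T$ left out of the notation. The index $i$ ranges over the five labels $(\rG,b)$, $(\rG,\sigma)$, $(\rC,b)$, $(\rC,\sigma)$ and $\rE$.

\begin{assum}\label{assum}
The set $D$ is convex. For each $T>0$ there are exponents $\alpha_b\in(0,1]$ and $\alpha_\sigma\in(\frac12,1]$, constants $K_{\rG,b},K_{\rG,\sigma},K_\rE\ge1$ and $K_{\rC,b},K_{\rC,\sigma}>0$, and increasing families $\{D_i(R)\}_{R\ge1}$ of open convex sets, each with union $D$, such that the following hold for $0\le s\le t\le T$, $R\ge1$ and $\varphi\in\{b,\sigma\}$.
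\begin{itemize}
\item[(G)] If $(t,x)\in\Lambda_{D_{\rG,\varphi}(R)}$, then $|\varphi(t,x)|\le K_{\rG,\varphi}R$.
\item[(C)] If $(t,x),(t,y)\in\Lambda_{D_{\rC,\varphi}(R)}$, then
\begin{align*}
 |\varphi(t,x)-\varphi(t,y)|&\le K_{\rC,\varphi}R\,\|x_t-y_t\|_\infty^{\alpha_\varphi},\\
 |\varphi(t,x)-\varphi(s,x)|&\le K_{\rC,\varphi}R\,\big(\varpi(t,x;t-s)+\sqrt{t-s}\big)^{\alpha_\varphi}.
\end{align*}
\item[(E)] If $(t,x)\in\Lambda_{D_\rE(R)}$, then $\sigma(t,x)\sigma(t,x)^\top\ge(K_\rE R)^{-2}I_n$.
\end{itemize}
\end{assum}

For a weak solution $X$, $\Delta\in(0,1]$ and $\vec R=(R_i)\in[1,\infty)^5$, set
\begin{equation*}
 D(\vec R):=\bigcap_iD_i(R_i),\qquad p(\Delta,\vec R):=\bP\Big(\inf_{t\in[0,T]}\dist\big(X(t),\bR^n\setminus D(\vec R)\big)\le\Delta\Big).
\end{equation*}

\begin{theo}\label{theo_main}
Let Assumption~\ref{assum} hold, let $X$ be a weak solution of \eqref{eq_SFDE}, and let $T>0$.
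\begin{itemize}
\item[(i)] As $|\pi|\to0$ in $\Pi_T$, $\poly[X^\pi]$ converges in law to $X_T$ on $\cC_T$. Uniqueness in law holds for \eqref{eq_SFDE}.
\item[(ii)] For all $\pi\in\Pi_T$, $\Delta\in(0,1]$ and $\vec R\in[1,\infty)^5$,
\begin{equation}\label{eq_error}
 \Err(\pi)\le p(\Delta,\vec R)+2^9\Big(T+\frac1T\Big)K_\rE R_\rE\,\cM,
\end{equation}
where
\begin{align*}
 \cM&:=\max\Big\{\cE,\ K_{\rC,b}R_{\rC,b}\cE^{\alpha_b},\ \frac{(K_{\rC,\sigma}R_{\rC,\sigma}\cE^{\alpha_\sigma})^2}{\Delta}\Big\},\\
 \cE&:=\max\Big\{\Delta,\ K_{\rG,b}R_{\rG,b}|\pi|,\ K_{\rG,\sigma}R_{\rG,\sigma}\sqrt{|\pi|\log(T/|\pi|)}\Big\}.
\end{align*}
\item[(iii)] Suppose that there are positive constants $\widehat C$, $\beta_0$ and $(\beta_i)$ such that
\begin{equation}\label{eq_rare}
 p(\Delta,\vec R)\le\widehat C\max\big\{\Delta^{\beta_0},\ \max_iR_i^{-\beta_i}\big\}
\end{equation}
for all $\Delta\in(0,1]$ and $\vec R\in[1,\infty)^5$. Put $a_b:=1+\beta_\rE^{-1}+\beta_{\rC,b}^{-1}$, $a_\sigma:=1+\beta_\rE^{-1}+2\beta_{\rC,\sigma}^{-1}$ and
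\begin{align*}
 \beta_*&:=\min\Big\{\beta_0,\ \frac{\alpha_b}{a_b},\ \frac{2\alpha_\sigma-1}{a_\sigma}\Big\},\\
 \gamma_*&:=\min\bigg\{\frac{\alpha_b}{a_b+\alpha_b\beta_{\rG,b}^{-1}},\ \frac{\alpha_b/2}{a_b+\alpha_b\beta_{\rG,\sigma}^{-1}},\\
 &\hspace{2cm}\frac{2\alpha_\sigma}{a_\sigma+2\alpha_\sigma\beta_{\rG,b}^{-1}+\beta_*^{-1}},\ \frac{\alpha_\sigma}{a_\sigma+2\alpha_\sigma\beta_{\rG,\sigma}^{-1}+\beta_*^{-1}}\bigg\}.
\end{align*}
For each $\gamma\in(0,\gamma_*)$ there is $\cK_{T,\gamma}\ge1$, depending only on $T$, the constants $K_i$ and $\gamma_*-\gamma$, such that $\Err(\pi)\le(\widehat C+\cK_{T,\gamma})|\pi|^\gamma$ for all $\pi\in\Pi_T$.
\end{itemize}
\end{theo}

\begin{cor}\label{cor}
If, in addition, $D_i(R)=\bR^n$ for all $i$ and $R$, then there is a constant $C$, depending only on $T$ and the constants $K_i$, such that
\begin{equation*}
 \Err(\pi)\le C\Big(|\pi|\Big(1+\log\frac T{|\pi|}\Big)\Big)^{\frac{\alpha_b}2\wedge(\alpha_\sigma-\frac12)},\qquad\pi\in\Pi_T.
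\end{equation*}
\end{cor}

\begin{proof}
In \eqref{eq_error} take $R_i=1$ and $\Delta^2=\frac{|\pi|}T(1+\log\frac T{|\pi|})\le1$. Then $p(\Delta,\vec R)=0$, and $\cE$ is at most a constant times $\Delta$.
\end{proof}

\section{Remarks on the main result}\label{sec_rem}

\subsection{On the statement}

Theorem~\ref{theo_main} contains \cite[Theorem 3.1]{HaTa24}. Part (i) is identical. Part (iii) has the same exponent $\gamma_*$, with $\cK_{T,\gamma}$ in place of $n\cK_{T,\gamma}$. In part (ii) of \cite{HaTa24}, the last term of \eqref{eq_error} is replaced by
\begin{equation}\label{eq_HT}
 2^{12}n\Big(T+\frac1T\Big)K_\rE R_\rE\max\Big\{\cE,\ K_{\rC,b}R_{\rC,b}\cE^{\alpha_b},\ \frac{(K_{\rC,\sigma}R_{\rC,\sigma}\cE^{\alpha_\sigma})^2}{\Delta}\log\frac1\Delta\Big\}.
\end{equation}
If $\Delta\le1/e$, this is larger than our term. If $\Delta>1/e$, then $\cE>1/e$, so \eqref{eq_HT} exceeds $1\ge\Err(\pi)$. Thus their estimate follows in both cases. Corollary~\ref{cor} lowers the power of the logarithm in \cite[Corollary 3.3 (ii-B)]{HaTa24} from $\alpha_\sigma+\frac12$ to $\alpha_\sigma-\frac12$.

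\subsection{On the proof}

We take from \cite{HaTa24} the idea of a controlled scheme, the localization of $X$ by its position and its modulus of continuity, the comparison of coefficients in Lemma~\ref{lemm_path}, and the Girsanov--Pinsker step, which goes back to \cite{BuKuSc20,KuSc20}. Three parts of their proof are no longer needed.
\begin{itemize}
\item The comparison lemma and the Ornstein--Uhlenbeck supremum estimate \cite[Lemmas D.2, D.3]{HaTa24}, which build on \cite[Lemma B.1]{KuSc20}, and the resulting implicit constraint on the strength of the control. The computation \eqref{eq_drift} replaces them.
\item The existence theory for an equation containing a stopping time of its own solution \cite[Appendix C]{HaTa24}. Our controlled equation contains no stopping time. We stop only the change of measure.
\item The six-variable max--min problem in the proof of (iii). One substitution suffices.
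\end{itemize}

\section{Proof of the main result: A barrier control approach}\label{sec_proof}

We prove (ii) first. Fix $\pi$, $\Delta$ and $\vec R$, and write
\begin{equation*}
 h:=|\pi|,\qquad U:=D(\vec R),\qquad L_i:=K_iR_i.
\end{equation*}
Since $\cE\ge h$, the right-hand side of \eqref{eq_error} exceeds $1$ when $h>T/e$. We may therefore assume $h\le T/e$, and then $\sqrt h\le\cE$. We discard the null set on which $X(0)\notin\supp\mu_0$.

\subsection{Controlled Euler--Maruyama scheme}

Take $\delta\in(0,1)$, which will tend to $0$ at the end, and define
\begin{equation*}
 \ep_\varphi:=16L_{\rC,\varphi}\cE^{\alpha_\varphi}\quad(\varphi=b,\sigma),\qquad
 \lambda:=\ep_b+\frac{3\ep_\sigma^2}{\Delta},\qquad
 f(z):=\frac{z}{\max\{1-|z|^2,\delta\}}.
\end{equation*}
The map $f:\bR^n\to\bR^n$ is globally Lipschitz. The controlled scheme $\hX$ is the solution on $[0,T]$ of
\begin{equation}\label{eq_control}
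 \diff\hX=\hb\,\diff t+\hs\,\diff W+\lambda f(Z)\,\diff t,\qquad Z:=\frac{X-\hX}{\Delta},\qquad\hX(0)=X(0),
\end{equation}
where $\widehat\varphi(t):=\varphi(t_k,\poly[\hX])$ for $t\in[t_k,t_{k+1})$. On this interval $\hb$ and $\hs$ are constant in time and determined by $\hX(t_0),\dots,\hX(t_k)$. For each $\omega$, \eqref{eq_control} is thus an integral equation with a continuous forcing term and a Lipschitz vector field. Picard iteration on the successive intervals gives a continuous adapted solution.

Introduce the stopping times
\begin{align*}
 \zeta&:=\inf\{t\ge0:\ \dist(X(t),\bR^n\setminus U)\le\Delta\},\\
 \eta&:=\inf\{t\ge0:\ \varpi(t,X;h)\ge7\cE\},\\
 \tau&:=T\wedge\zeta\wedge\eta\wedge\inf\{t\in[0,T]:\ 1-|Z(t)|^2\le\delta\}.
\end{align*}

\begin{lemm}\label{lemm_path}
If $t_k\le\tau$, then $\|X_{t_k}-\poly[\hX]_{t_k}\|_\infty<8\cE$. If $t<\tau$, then
\begin{equation*}
 |b(t,X)-\hb(t)|\le\ep_b,\qquad|\sigma(t,X)-\hs(t)|\le\ep_\sigma,\qquad\hs(t)\hs(t)^\top\ge L_\rE^{-2}I_n.
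\end{equation*}
\end{lemm}

\begin{proof}
We have $\varpi(\tau,X;h)\le7\cE$, and $|X-\hX|<\Delta\le\cE$ on $[0,\tau]$. For $s\in[t_j,t_{j+1}]\subset[0,\tau]$, both $\hX(t_j)$ and $\hX(t_{j+1})$ are therefore at distance less than $8\cE$ from $X(s)$. So is their convex combination $\poly[\hX](s)$. This proves the first claim.

Now let $t<\tau$ and $t\in[t_k,t_{k+1})$. Since $t<\zeta$, both $X$ and $\hX$ stay in $U$ on $[0,t]$. As $U$ is convex, $(t,X)$ and $(t_k,\poly[\hX])$ belong to $\Lambda_U$. Condition (E) gives the last inequality, and (C) gives
\begin{align*}
 |\varphi(t,X)-\widehat\varphi(t)|&\le|\varphi(t,X)-\varphi(t_k,X)|+|\varphi(t_k,X)-\varphi(t_k,\poly[\hX])|\\
 &\le L_{\rC,\varphi}\big\{(7\cE+\sqrt h)^{\alpha_\varphi}+(8\cE)^{\alpha_\varphi}\big\}\le\ep_\varphi.\qedhere
\end{align*}
\end{proof}

\subsection{Estimate between the weak solution and the controlled scheme}

\begin{prop}\label{prop_barrier}
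We have
\begin{equation}\label{eq_barrier}
 \bE\int_0^\tau|f(Z)|^2\,\diff t\le T\qquad\text{and}\qquad
 \bP(\tau<T)\le p(\Delta,\vec R)+\frac{2h}T+\frac{\lambda T}{\Delta\log(1/\delta)}.
\end{equation}
\end{prop}

\begin{proof}
\underline{Step 1. The barrier.} Put $\kappa:=\lambda/\Delta$, $w:=1-|Z|^2$ and $q:=|f(Z)|$. On $[0,\tau)$ we have $\delta<w\le1$, $q=|Z|/w$ and
\begin{equation*}
 \diff Z=\Big(B-\kappa\frac Zw\Big)\diff t+S\,\diff W,\qquad B:=\frac{b(\cdot,X)-\hb}\Delta,\qquad S:=\frac{\sigma(\cdot,X)-\hs}\Delta.
\end{equation*}
By Lemma~\ref{lemm_path} and the choice of $\lambda$, we have $|B|+3|S|^2\le\kappa$ there. Note that
\begin{equation*}
 2q\le1+q^2\qquad\text{and}\qquad\frac1w=1+\frac{|Z|^2}w\le1+q^2.
\end{equation*}
By It\^o's formula, the drift of $\log(1/w)$ on $[0,\tau)$ is therefore
\begin{equation}\label{eq_drift}
\begin{split}
 \frac{2\langle Z,B\rangle}w+\frac{|S|^2}w+\frac{2|S^\top Z|^2}{w^2}-2\kappa q^2
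 &\le\big(|B|+3|S|^2\big)(1+q^2)-2\kappa q^2\\
 &\le\kappa(1-q^2).
\end{split}
\end{equation}
The martingale part has the bounded integrand $2S^\top Z/w$, and $w(0)=1$. Hence
\begin{equation*}
 \bE\log\frac1{w(\tau)}+\kappa\,\bE\int_0^\tau q^2\,\diff t\le\kappa T.
\end{equation*}
Both terms on the left are non-negative. This gives the first bound in \eqref{eq_barrier}, and also $\bP(w(\tau)=\delta)\le\kappa T/\log(1/\delta)$.

\underline{Step 2. The other two stopping times.} We have
\begin{equation*}
 \{\tau<T\}\subset\{\zeta\le T\}\cup\{\eta\le T<\zeta\}\cup\{w(\tau)=\delta\},
\end{equation*}
and $\bP(\zeta\le T)=p(\Delta,\vec R)$. It remains to bound the middle event. Let $M(t):=\int_0^{t\wedge T\wedge\zeta}\sigma(s,X)\,\diff W(s)$. By (G), its integrand is bounded by $L_{\rG,\sigma}$, and on the middle event
\begin{equation*}
 7\cE\le\varpi(T,X;h)\le L_{\rG,b}h+\varpi(T,M;h)\le\cE+\varpi(T,M;h).
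\end{equation*}
Since $\cE^2\ge L_{\rG,\sigma}^2h\log(T/h)$, Lemma~\ref{lemm_mod} with $r=3\cE$ shows that this event has probability at most $2(T/h)(h/T)^{9/4}\le2h/T$.
\end{proof}

\subsection{Estimate between the controlled and true schemes}

\begin{prop}\label{prop_law}
There are a probability measure $\bQ$ on $(\Omega,\cF)$ and random points $Y=(Y(t_k))_{k=0}^m$ such that $\Law_\bQ(Y)=\Law(X^\pi)$, $\poly[Y]=\poly[\hX]$ a.s.\ on $\{\tau=T\}$, and
\begin{equation*}
 \dTV(\bP,\bQ)\le\tfrac12\sqrt T\,L_\rE\lambda.
\end{equation*}
\end{prop}

\begin{proof}
Set $u:=\lambda\hs^\top(\hs\hs^\top)^{-1}f(Z)$ on $[0,\tau)$ and $u:=0$ afterwards. By Lemma~\ref{lemm_path}, this is well defined, and on $[0,\tau)$
\begin{equation*}
 \hs u=\lambda f(Z),\qquad|u|^2=\lambda^2\big\langle(\hs\hs^\top)^{-1}f(Z),f(Z)\big\rangle\le L_\rE^2\lambda^2|f(Z)|^2\le\frac{L_\rE^2\lambda^2}{\delta^2}.
\end{equation*}
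In particular $u$ is bounded, so we may define $\bQ$ and $\hW$ by \eqref{eq_Q}. The bound on $\dTV(\bP,\bQ)$ follows from \eqref{eq_Pinsker} and the first bound in \eqref{eq_barrier}.

Let $Y$ be generated by the recursion \eqref{eq_EM} from $Y(0)=X(0)$ and $N_k=\hW(t_{k+1})-\hW(t_k)$. Under $\bQ$ these inputs are independent and have the prescribed laws, so $\Law_\bQ(Y)=\Law(X^\pi)$. On $\{\tau=T\}$, integrating \eqref{eq_control} and using $\hs u=\lambda f(Z)$ gives
\begin{equation*}
 \hX(t_{k+1})=\hX(t_k)+\hb(t_k)(t_{k+1}-t_k)+\hs(t_k)N_k,\qquad0\le k<m.
\end{equation*}
This is the same recursion, so $\hX(t_k)=Y(t_k)$ for all $k$ on this event.
\end{proof}

\subsection{Choice of the parameters and completion of the proof}

\begin{proof}[Proof of Theorem~\ref{theo_main}]
\underline{Proof of (ii).} By Lemma~\ref{lemm_path} and Proposition~\ref{prop_law}, we have $\|X_T-\poly[Y]\|_\infty<8\cE$ a.s.\ on $\{\tau=T\}$. Lemma~\ref{lemm_LP} thus gives
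\begin{equation*}
 \Err(\pi)\le8\cE+\bP(\tau<T)+\tfrac12\sqrt T\,L_\rE\lambda.
\end{equation*}
Insert \eqref{eq_barrier} and let $\delta\to0$, noting that $\Err(\pi)$, $\cE$ and $\lambda$ do not depend on $\delta$. Since $h\le\cE\le\cM$, $\lambda\le(16+3\cdot16^2)\cM=784\cM$ and $L_\rE\ge1$, we obtain
\begin{equation*}
 \Err(\pi)\le p(\Delta,\vec R)+\Big(8+\frac2T+392\sqrt T\Big)L_\rE\cM.
\end{equation*}
Each of $1$, $1/T$ and $\sqrt T$ is at most $T+1/T$, and \eqref{eq_error} follows.

\underline{Proof of (i).} Take all $R_i$ equal to $R$. In \eqref{eq_error}, let $|\pi|\to0$, so that $\cE\to\Delta$, and then let $\Delta\to0$. Because $\alpha_b>0$ and $2\alpha_\sigma>1$, the last term tends to $0$. Hence
\begin{equation*}
 \limsup_{|\pi|\to0}\Err(\pi)\le\lim_{\Delta\to0}p(\Delta,\vec R)=\bP\big(X([0,T])\not\subset D(\vec R)\big).
\end{equation*}
As $R\to\infty$ the open sets $D(\vec R)$ increase to $D$, which a.s.\ contains the compact set $X([0,T])$. So the right-hand side tends to $0$, and the convergence follows. For every $T$, the law of $X_T$ is thus a limit of laws that do not depend on the chosen weak solution. This proves uniqueness in law.

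\underline{Proof of (iii).} We may assume $h=|\pi|\le1$, since $\Err(\pi)\le1\le\cK_{T,\gamma}$. Let
\begin{equation*}
 \nu:=\max\Big\{\frac{a_b}{\alpha_b},\ \frac{a_\sigma+\beta_*^{-1}}{2\alpha_\sigma}\Big\}.
\end{equation*}
The definition of $\beta_*$ gives $a_b\le\alpha_b\beta_*^{-1}$ and $a_\sigma\le(2\alpha_\sigma-1)\beta_*^{-1}$. Using this, and taking reciprocals in the definition of $\gamma_*$, we find
\begin{equation}\label{eq_nu}
 \beta_*^{-1}\ge\nu,\qquad\gamma_*^{-1}=\max\big\{\nu+\beta_{\rG,b}^{-1},\ 2\nu+2\beta_{\rG,\sigma}^{-1}\big\}.
\end{equation}
Now choose
\begin{equation*}
 \rho:=h^{\gamma_*}\le1,\qquad\Delta:=\rho^{1/\beta_*},\qquad R_i:=\rho^{-1/\beta_i}.
\end{equation*}
Since $\beta_*\le\beta_0$, \eqref{eq_rare} gives $p(\Delta,\vec R)\le\widehat C\rho$. By \eqref{eq_nu}, each of $\Delta$, $R_{\rG,b}h$ and $R_{\rG,\sigma}\sqrt h$ is at most $\rho^\nu$. Hence $\cE\le A\rho^\nu$, where $A:=(K_{\rG,b}\vee K_{\rG,\sigma})\sqrt{1+\log(T/h)}\ge1$. The definition of $\nu$, together with $\alpha_b,\alpha_\sigma\le1$, now gives
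\begin{equation*}
 R_\rE\cE\le A\rho,\qquad R_\rE R_{\rC,b}\cE^{\alpha_b}\le A\rho,\qquad\frac{R_\rE R_{\rC,\sigma}^2\cE^{2\alpha_\sigma}}\Delta\le A^2\rho.
\end{equation*}
By \eqref{eq_error}, there is a constant $K$, depending only on $T$ and the constants $K_i$, such that
\begin{equation*}
 \Err(\pi)\le\Big(\widehat C+K\Big(1+\log\frac Th\Big)\Big)h^{\gamma_*}.
\end{equation*}
The claim follows with $\cK_{T,\gamma}:=1+K\sup_{0<s\le T}s^{\gamma_*-\gamma}(1+\log(T/s))<\infty$.
\end{proof}

\appendix

\section{Modulus of continuity of a stochastic integral}\label{app}

The next lemma plays the role of \cite[Lemma D.1]{HaTa24}. Dimension-free exponential bounds of this kind are due to Kallenberg and Sztencel \cite{KaSz91}, and the use of $\cosh$ follows Pinelis \cite{Pi94}.

\begin{lemm}\label{lemm_mod}
Let $M=\int_0^\cdot g\,\diff W$, where $g$ is progressively measurable, $\bR^{n\times d}$-valued and bounded in norm by $L>0$. For $0<h\le T$ and $r>0$,
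\begin{equation*}
 \bP\big(\varpi(T,M;h)\ge2r\big)\le\frac{2T}h\exp\Big(-\frac{r^2}{4L^2h}\Big).
\end{equation*}
\end{lemm}

\begin{proof}
Let $\theta:=r/(2L^2h)$ and $\phi(x):=\cosh(\theta|x|)$, a smooth function on $\bR^n$. Its Hessian has the radial eigenvalue $\theta^2\phi(x)$ and the tangential eigenvalue $\theta\sinh(\theta|x|)/|x|\le\theta^2\phi(x)$. By It\^o's formula, for fixed $s$ the process $t\mapsto e^{-\theta^2L^2t/2}\phi(M(s+t)-M(s))$ is therefore a positive supermartingale starting from $1$. The maximal inequality gives
\begin{equation*}
 \bP\Big(\max_{0\le t\le2h}|M(s+t)-M(s)|\ge r\Big)\le\frac{e^{\theta^2L^2h}}{\cosh(\theta r)}\le2\exp\Big(-\frac{r^2}{4L^2h}\Big).
\end{equation*}
Every subinterval of $[0,T]$ of length at most $h$ lies in $[jh,(j+2)h]$ for some integer $0\le j<\lfloor T/h\rfloor$. So if $\varpi(T,M;h)\ge2r$, the event above occurs with $s=jh$ for one of these $j$. Summing over $j$ proves the lemma.
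\end{proof}

\end{document}
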